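\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\scshape Perception correction as a covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Escudé, Onuchic, Sinander and Valenzuela-Stookey split the effect of better information on average pay into an \emph{instrumental} and a \emph{perception-correcting} component, and determine the sign of each. I give a shorter proof of their theorem in its full generality. The perception-correcting component is an average covariance between two posterior means: that of output, and that of the ratio of the true to the perceived skill distribution. Its sign follows from one fact, that higher signals raise the posterior mean of an increasing function. The argument also shows exactly how far the theorem's monotone-likelihood-ratio assumption on signals can be relaxed.
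\end{abstract}

\section{Introduction}

Employers who learn more about individual workers can assign them to better-suited tasks. They also rely less on their prior view of the group from which the workers come, a view that may be wrong. Escudé, Onuchic, Sinander and Valenzuela-Stookey (2026, Theorem~1), henceforth EOSV, separate these two effects on average pay. The first is never negative. Under monotonicity assumptions, the second benefits a group that employers underrate and hurts one that they overrate.

The substance of the theorem is the sign of the second effect. EOSV obtain it by conditioning on the old signal and carrying stochastic orders from priors to interim beliefs, and from there to distributions of the new signal. This paper replaces that sequence of comparisons with an identity.

The idea is visible in an extreme case. Let $p$ be the true distribution of skill $\theta$, let $q$ be the perceived one, and suppose that there is a single task, with output $a(\theta)$. Going from no information to full information changes average pay by
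\[
\sum_\theta [p(\theta)-q(\theta)]\,a(\theta)=\operatorname{Cov}_q(\ell,a),
\qquad\text{where } \ell=p/q .
\]
If the group is underrated in the likelihood-ratio sense, then $\ell$ is increasing, and two increasing functions of skill have non-negative covariance.

The general case has the same form. One replaces $\ell$ and $a$ by their posterior means given the new signal, and takes the covariance conditional on the old signal. The ratio $\ell$ is thus treated as if it were one more task. The elementary lemma that makes expected output increase with the signal then does the same for expected $\ell$, and no other ordering argument is needed.

\subsection{Related literature}

The theorem, the definitions of its two components, and the model are those of EOSV, who build on Chambers and Echenique (2021). The single-task case of the sign result is the ``information validates the prior'' theorem of Kartik, Lee and Suen (2021), whose proof EOSV describe as similar to their own. The decomposition and the sign of the instrumental term have immediate proofs, the latter going back to Blackwell (1953). For those two parts I follow EOSV.

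The tools are also known. Converting a problem with two priors into one with a single prior, by weighting with the posterior mean of their ratio, is the method of Alonso and Câmara (2016). Rayo and Segal (2010) study a payoff that is a product of two posterior means, and compute the effect of pooling two ``prospects.'' Their formula is the case of identity~\eqref{eq:star} below in which there is one task and two signals are merged. Onuchic and Ray (2023) relate that model to heterogeneous priors. Exchanging two independent draws is the classical proof of Chebyshev's inequality for similarly ordered functions (Hardy, Littlewood and Pólya, 1952, section~2.17), and Lemma~\ref{le:news} is the good-news property of Milgrom (1981).

My contribution is to combine these tools into a proof of the EOSV theorem. I know of no earlier proof of that theorem, or of the Kartik--Lee--Suen theorem, along these lines. The proofs below invoke none of the cited results.

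\subsection{Roadmap}

Section~\ref{sec:model} sets out the model and the one lemma. Section~\ref{sec:decomp} states the theorem, compares the two proofs, and gives the exact condition on signals. Proofs are in the appendices; the whole proof of the theorem consists of Appendices~\ref{app:lemma} and~\ref{app:theorem}.

\section{Model}
\label{sec:model}

Skill types form a finite set $\Theta\subset\mathbb R$ with at least two elements. For $x,y\in\mathbb R^\Theta$, write $x\cdot y=\sum_\theta x(\theta)y(\theta)$. ``Increasing'' and ``decreasing'' are meant weakly. A \emph{task} is a vector $a\in\mathbb R^\Theta$ listing each type's output, and a \emph{firm} is a non-empty finite set $A$ of tasks. The firm is \emph{monotone} if all its tasks are strictly increasing.

The true skill distribution $p$ and the firm's \emph{perception} $q$ are full-support distributions on $\Theta$. Put
\[
\ell(\theta)=p(\theta)/q(\theta).
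\]
The population is \emph{under-perceived} ($p\succsim_{LR}q$) if $\ell$ is increasing, and \emph{over-perceived} ($q\succsim_{LR}p$) if $\ell$ is decreasing.

A \emph{signal structure} $\langle S,\pi\rangle$ consists of a finite set $S$ and a distribution $\pi(\cdot|\theta)$ on $S$ for each type, such that each signal has positive probability under some type. I compare an old structure $\langle S,\pi\rangle$, with signals denoted by $s$, to a new structure $\langle S',\pi'\rangle$, with signals denoted by $t$ or $u$. The new one is \emph{more informative}, written $\langle S',\pi'\rangle\succsim_G\langle S,\pi\rangle$, if there are distributions $g(\cdot|t)$ on $S$ with $\pi(s|\theta)=\sum_t g(s|t)\pi'(t|\theta)$ for all $s$ and $\theta$. Such a $g$ is a \emph{garbling kernel}. The new structure is \emph{MLR} if $S'\subset\mathbb R$ and
\[
\pi'(t|\theta')\pi'(u|\theta)\geq\pi'(t|\theta)\pi'(u|\theta')
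\qquad\text{whenever $t>u$ and $\theta'>\theta$.}
\]

The firm's posteriors after an old and a new signal are
\[
\bar r_s(\theta)=\frac{q(\theta)\pi(s|\theta)}{\sum_{\theta'}q(\theta')\pi(s|\theta')}
\qquad\text{and}\qquad
r_t(\theta)=\frac{q(\theta)\pi'(t|\theta)}{\sum_{\theta'}q(\theta')\pi'(t|\theta')}.
\]
Let $a_s$ maximize $\bar r_s\cdot a$ over $a\in A$, and let $a'_t$ maximize $r_t\cdot a$. A worker receives her expected output at the chosen task, as the firm assesses it. Averaged over the true population, pay under the two structures is
\[
W=\sum_{\theta,s}p(\theta)\pi(s|\theta)\,(\bar r_s\cdot a_s)
\qquad\text{and}\qquad
W'=\sum_{\theta,t}p(\theta)\pi'(t|\theta)\,(r_t\cdot a'_t).
\]

\subsection{A preliminary result}

The MLR property enters only through the following standard fact.

\begin{lemma}
\label{le:news}
If $\langle S',\pi'\rangle$ is MLR and $f\in\mathbb R^\Theta$ is increasing, then $t\mapsto r_t\cdot f$ is increasing.
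\end{lemma}

\section{Decomposing and signing the change in pay}
\label{sec:decomp}

Fix any garbling kernel $g$ and any choice of the maximizers $a_s$ and $a'_t$. The true and perceived joint distributions of skill and signals are
\[
\mu_p(\theta,s,t)=p(\theta)\pi'(t|\theta)g(s|t)
\qquad\text{and}\qquad
\mu_q(\theta,s,t)=q(\theta)\pi'(t|\theta)g(s|t).
\]
The same symbols denote their marginals and conditionals. Each $s$ and each $t$ has positive probability under both.

\begin{definition}[EOSV]
\label{def:components}
The \emph{perception-correcting} and \emph{instrumental} components are, respectively,\footnote{EOSV write $\mu_q(\cdot|s,t)$ in place of $r_t$ in these formulas. The two agree when $g(s|t)>0$, and all other pairs $(s,t)$ have zero weight.}
\begin{align*}
\mathcal C&=\sum_s\mu_p(s)\sum_t\bigl[\mu_p(t|s)-\mu_q(t|s)\bigr]\,(r_t\cdot a_s),\\
\mathcal I&=\sum_{s,t}\mu_p(s,t)\,\bigl(r_t\cdot a'_t-r_t\cdot a_s\bigr).
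\end{align*}
\end{definition}

\begin{theorem}[EOSV]
\label{th:main}
For every firm $A$, skill distribution $p$, perception $q$ and pair $\langle S',\pi'\rangle\succsim_G\langle S,\pi\rangle$:
\begin{enumerate}[label=(\alph*)]
\item $W'-W=\mathcal C+\mathcal I$;
\item $\mathcal I\geq0$.
\end{enumerate}
If moreover $A$ is monotone and $\langle S',\pi'\rangle$ is MLR, then:
\begin{enumerate}[label=(\alph*),resume]
\item $\mathcal C\geq0$ for an under-perceived population;
\item $\mathcal C\leq0$ for an over-perceived population.
\end{enumerate}
\end{theorem}

The proof rests on the following construction. Draw an old signal $s$ with probability $\mu_q(s)$, and then draw \emph{two} new signals $t$ and $u$ independently from $\mu_q(\cdot|s)$. Write $\mathbb E$ for the expectation over $(s,t,u)$. Then, with no monotonicity assumptions at all,
\begin{equation}
\tag{$\star$}\label{eq:star}
\mathcal C=\tfrac12\,\mathbb E\Bigl[\bigl(r_t\cdot\ell-r_u\cdot\ell\bigr)\bigl(r_t\cdot a_s-r_u\cdot a_s\bigr)\Bigr].
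\end{equation}
The right-hand side is the average over $s$ of the conditional covariance of $r_t\cdot\ell$ and $r_t\cdot a_s$. Lemma~\ref{le:news} signs both factors, giving (c) and (d).

To interpret \eqref{eq:star}, note that $r_t\cdot\ell=\mu_p(t)/\mu_q(t)$ is the ratio of the actual frequency of signal $t$ to the frequency that the firm expects. Take two workers who looked alike under the old signal. Telling them apart contributes positively to $\mathcal C$ when the one who now looks more productive has the signal for which this ratio is higher.

\begin{example}
In EOSV's first example, $\Theta=\{0,1\}$, $q(1)=1/4$ and $p(1)=3/4$, so $\ell=(1/3,3)$. The old signal is uninformative and leads to the task $(1/4,3/4)$, while the new signal reveals skill. The two draws differ with probability $3/8$, so \eqref{eq:star} gives
$\mathcal C=\frac12\cdot\frac38\cdot\bigl(3-\frac13\bigr)\cdot\bigl(\frac34-\frac14\bigr)=\frac14$,
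the value that they compute.
\end{example}

\subsection{Comparison with the original proof}
\label{sec:compare}

To prove (c), EOSV fix $s$ and establish that:
\begin{enumerate}[label=(\roman*)]
\item $r_t\cdot a_s$ is increasing in $t$;
\item the likelihood-ratio ranking of $p$ and $q$ survives conditioning on $s$, so that the two interim beliefs are ranked by first-order stochastic dominance;
\item the distribution of $t$ given $(\theta,s)$ is stochastically increasing in $\theta$, by a calculation with cumulative distribution functions;
\item by (ii) and (iii), the true distribution of $t$ given $s$ dominates the perceived one.
\end{enumerate}
They finish by integrating the function in (i) against the distributions in (iv).

The present proof keeps only step (i), which is Lemma~\ref{le:news}, and applies it to $\ell$ as well as to $a_s$. It never forms the interim belief under $p$ or the conditional experiment in (iii), and it needs no facts about stochastic orders beyond the lemma. Nothing has to be shown to survive garbling, because $g$ serves only to supply probability weights that are symmetric in $t$ and $u$.

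\subsection{The role of the MLR assumption}

Identity~\eqref{eq:star} also shows what the sign result really requires. Say that \emph{posteriors are ordered} at $q$ if any two of the beliefs $r_t$ are comparable by first-order stochastic dominance. That is, for each pair $t,u\in S'$, either $r_t\cdot f\geq r_u\cdot f$ for all increasing $f$, or the reverse inequality holds for all increasing $f$.

\begin{proposition}
\label{prop:exact}
Fix a perception $q$ and a signal structure $\langle S',\pi'\rangle$.
\begin{enumerate}[label=(\alph*)]
\item If posteriors are ordered at $q$, then Theorem~\ref{th:main}(c)--(d) hold without the MLR assumption.
\item Otherwise, there are a monotone single-task firm, a less informative signal structure, and skill distributions $p^+\succsim_{LR}q\succsim_{LR}p^-$ such that $\mathcal C<0$ when $p=p^+$ and $\mathcal C>0$ when $p=p^-$.
\end{enumerate}
\end{proposition}

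By Lemma~\ref{le:news}, MLR implies that posteriors are ordered. The converse fails.

\begin{example}
Let $q$ be uniform on $\Theta=\{0,1,2\}$, let $S'=\{0,1\}$, and let $\pi'(1|\theta)$ equal $0$, $1$ and $1/2$ for $\theta=0$, $1$ and $2$. This probability is not monotone in $\theta$. So however the two signals are ranked, MLR fails, and step (iii) above is false when the old signal is uninformative. Yet $r_0=(2/3,0,1/3)$ and $r_1=(0,2/3,1/3)$ are ordered, so conclusions (c) and (d) hold.
\end{example}

\section{Concluding thoughts}

Misperception and output enter \eqref{eq:star} in the same way. The hypotheses that the population is under-perceived and that the firm is monotone each say that a function of skill is increasing. The hypothesis on signals makes the posterior means of any two such functions move together. This symmetry is why one lemma suffices.

\appendix

\section{Proof of Lemma \ref{le:news}}
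\label{app:lemma}

Let $t>u$. Since $r_t$ and $r_u$ each sum to one,
\begin{align*}
r_t\cdot f-r_u\cdot f
&=\sum_{\theta,\theta'}r_t(\theta')r_u(\theta)\bigl[f(\theta')-f(\theta)\bigr]\\
&=\sum_{\theta'>\theta}\bigl[r_t(\theta')r_u(\theta)-r_t(\theta)r_u(\theta')\bigr]\bigl[f(\theta')-f(\theta)\bigr].
\end{align*}
In the last sum, the first bracket is a positive multiple of $\pi'(t|\theta')\pi'(u|\theta)-\pi'(t|\theta)\pi'(u|\theta')$, so it is non-negative by MLR. The second is non-negative because $f$ is increasing. \qed

\section{Proof of Theorem \ref{th:main}}
\label{app:theorem}

By definition, $\mu_q(\theta,s,t)=\mu_q(s,t)\,r_t(\theta)$. Summing this over $t$ and dividing by $\mu_q(s)$ gives the first identity below; multiplying it by $\ell(\theta)$ and summing over $\theta$ gives the second:
\begin{equation}
\label{eq:bayes}
\bar r_s=\sum_u\mu_q(u|s)\,r_u,
\qquad\qquad
\mu_p(s,t)=\mu_q(s,t)\,(r_t\cdot\ell).
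\end{equation}

For part (a), the first identity turns the definition of $\mathcal C$ into
\begin{equation}
\label{eq:C}
\mathcal C=\sum_{s,t}\mu_p(s,t)\,\bigl(r_t\cdot a_s-\bar r_s\cdot a_s\bigr).
\end{equation}
Hence $\mathcal C+\mathcal I=\sum_{s,t}\mu_p(s,t)\,(r_t\cdot a'_t-\bar r_s\cdot a_s)=W'-W$.

For part (b), each term of $\mathcal I$ is non-negative because $a'_t$ is optimal at $r_t$.

For parts (c) and (d), recall that $\mathbb E$ gives the triple $(s,t,u)$ probability $\mu_q(s)\mu_q(t|s)\mu_q(u|s)$. Substituting both identities \eqref{eq:bayes} into \eqref{eq:C} yields
\[
\mathcal C=\mathbb E\bigl[(r_t\cdot\ell)\,(r_t\cdot a_s-r_u\cdot a_s)\bigr].
\]
The probabilities are symmetric in $t$ and $u$, so the same equation holds with $t$ and $u$ exchanged. The average of the two equations is \eqref{eq:star}:
\[
\mathcal C=\tfrac12\,\mathbb E\bigl[(r_t\cdot\ell-r_u\cdot\ell)\,(r_t\cdot a_s-r_u\cdot a_s)\bigr].
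\]
Each $a_s$ is increasing, since $A$ is monotone. If $\ell$ is increasing, then by Lemma~\ref{le:news} both factors are non-negative when $t\geq u$, and both are non-positive when $t\leq u$. Thus $\mathcal C\geq0$. If $\ell$ is decreasing, the same reasoning applied to $-\ell$ gives $-\mathcal C\geq0$. \qed

\section{Proof of Proposition \ref{prop:exact}}

The derivation of \eqref{eq:star} did not use MLR. For part (a), ordered posteriors give $(r_t\cdot f-r_u\cdot f)(r_t\cdot a_s-r_u\cdot a_s)\geq0$ for all $s,t,u$ and every increasing $f$. Take $f=\ell$ or $f=-\ell$ and apply \eqref{eq:star}.

For part (b), choose signals $t_0$ and $t_1$ with incomparable posteriors, and put $d=r_{t_1}-r_{t_0}$. There are increasing functions $a$ and $h$ with $d\cdot a>0>d\cdot h$. Adding a small positive multiple of $\theta\mapsto\theta$ makes $a$ strictly increasing and preserves $d\cdot a>0$. Since the entries of $d$ sum to zero, we may shift and positively rescale $h$ so that $q\cdot h=0$ and $|h|<1$, preserving $d\cdot h<0$. Then $p^\pm(\theta)=q(\theta)[1\pm h(\theta)]$ are full-support distributions with $p^+\succsim_{LR}q\succsim_{LR}p^-$.

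Let $A=\{a\}$, and let the old signal merge $t_0$ with $t_1$ while reporting every other new signal exactly. The draws $t$ and $u$ then differ only on the event $\{t,u\}=\{t_0,t_1\}$, which has some probability $\rho>0$. When $p=p^\pm$, we have $\ell=1\pm h$, so \eqref{eq:star} gives
\[
\mathcal C=\pm\tfrac{\rho}{2}\,(d\cdot h)(d\cdot a).
\]
This is negative for $p^+$ and positive for $p^-$. \qed

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}

\item Alonso, R., \& Câmara, O. (2016). Bayesian persuasion with heterogeneous priors. \emph{Journal of Economic Theory}, 165, 672--706.

\item Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics}, 24(2), 265--272.

\item Chambers, C.~P., \& Echenique, F. (2021). A characterisation of `Phelpsian' statistical discrimination. \emph{Economic Journal}, 131, 2018--2032.

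\item Escudé, M., Onuchic, P., Sinander, L., \& Valenzuela-Stookey, Q. (2026). Misperception and informativeness in statistical discrimination. arXiv:2508.20053, version dated 18 June 2026 (first posted August 2025).

\item Hardy, G.~H., Littlewood, J.~E., \& Pólya, G. (1952). \emph{Inequalities} (2nd ed.). Cambridge University Press.

\item Kartik, N., Lee, F.~X., \& Suen, W. (2021). Information validates the prior: A theorem on Bayesian updating and applications. \emph{American Economic Review: Insights}, 3(2), 165--182.

\item Milgrom, P.~R. (1981). Good news and bad news: Representation theorems and applications. \emph{Bell Journal of Economics}, 12(2), 380--391.

\item Onuchic, P., \& Ray, D. (2023). Conveying value via categories. \emph{Theoretical Economics}, 18(4), 1407--1439.

\item Rayo, L., \& Segal, I. (2010). Optimal information disclosure. \emph{Journal of Political Economy}, 118(5), 949--987.

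\end{list}

\end{document}
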